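\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[K-polystability of Fano threefolds of No.~2.20]{On K-polystability for Fano threefolds of No.~2.20}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
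\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\begin{abstract}
We prove that the blowup of the quintic del Pezzo threefold along any smooth twisted cubic is K-semistable, and we determine when it is K-polystable. This settles a conjecture from the book \emph{The Calabi problem for Fano threefolds}. We also identify the K-moduli space of these threefolds with the Proj of an explicit ring of invariants.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro_section}

All varieties are defined over $\C$. A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable \cite{CDS, tian}. For each of the $105$ families of smooth Fano threefolds, the book \cite{ACC} decides whether a \emph{general} member is K-polystable. Deciding this for \emph{every} member is a separate problem. It is most delicate when the answer varies within the family.

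We solve this problem for the family No.~2.20 of \cite{MoMu}, which has Picard rank $2$ and degree $26$. Its members are the blowups of the smooth quintic del Pezzo threefold $V_5$ along smooth twisted cubics. Let $V:=\Sym^4\C^2$ be the space of binary quartics. Then
\[
V_5=\Gr(2,V)\cap\pr(\Sym^6\C^2)\subset\pr(\wedge^2V),
\]
and the automorphism group of $V_5$ is $\PGL(2)$ \cite{MU}. Twisted cubics on $V_5$ correspond to pencils $L\in\Gr(2,V)$ (see \cite{sanna}), by the rule
\[
C_L:=V_5\cap\pr(L\wedge V).
\]
The curve $C_L$ is smooth if and only if $L$ contains no nonzero square (Lemma \ref{smooth_lem}). In this case we write $X_L$ for the blowup of $V_5$ along $C_L$.

By \cite[\S 5.8]{ACC}, the unique $X_L$ with infinite automorphism group is K-polystable, and so is a general $X_L$. It is conjectured in \cite[\S 7.2]{ACC} that K-polystability of $X_L$ is equivalent to GIT-polystability of $L$. Our main result confirms this.

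\begin{thm}\label{mainthm}
Every smooth Fano threefold $X_L$ of No.~2.20 is K-semistable. It is K-polystable $($resp., K-stable$)$ if and only if the point $L\in\Gr(2,V)$ is polystable $($resp., stable$)$ under the action of $\SL(2)$.
\end{thm}

The exceptions can be listed.

\begin{corollary}\label{maincor}
For $\beta,\gamma\in\C$, set
\[
L_{\beta,\gamma}:=\langle x^3y,\ xy^3+\beta x^2y^2+\gamma x^4\rangle.
\]
A smooth Fano threefold of No.~2.20 is K-stable if and only if it is not isomorphic to any $X_{L_{\beta,\gamma}}$. It admits a K\"ahler--Einstein metric if and only if it is not isomorphic to any $X_{L_{\beta,\gamma}}$ with $(\beta,\gamma)\neq(0,0)$.
\end{corollary}

The proof also describes the singular K-semistable limits. Let $\sP$ be the smooth projective variety of triples $(L,W',W)$ of linear subspaces with
\[
L\subset V,\qquad W'\subset L\wedge V,\qquad W'\subset W\subset\wedge^2V,
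\]
and $(\dim L,\dim W',\dim W)=(2,4,7)$. Let $l,w',w\in\Pic\sP$ be the classes of $\det L^*$, $\det W'^*$, $\det W^*$, respectively.

\begin{thm}\label{moduli_thm}
\begin{enumerate}
\item Every K-semistable degeneration of smooth Fano threefolds of No.~2.20 is the blowup of a threefold $\Gr(2,V)\cap\pr(W)$ along a curve $\Gr(2,V)\cap\pr(W')$, for some $(L,W',W)\in\sP$.
\item The K-moduli space of the family No.~2.20 is isomorphic to
\[
\Proj\bigoplus_{k\geq 0}H^0\bigl(\sP,\,k(41w+26w'-6l)\bigr)^{\SL(V)}.
\]
\end{enumerate}
\end{thm}

We do not list the singular K-polystable members individually.

The neighboring families No.~2.19, 2.21 and 3.11 were treated in \cite{zhao}, \cite{malbon} and \cite{CKSZ}, respectively. As far as we know, No.~2.20 was the last family of degree at least $26$ whose K-polystable smooth members had not been determined.

We use the moduli continuity method of \cite{MaMu, OSS, LX}, together with Liu's bound on the singularities of K-semistable threefolds \cite{liu}. The idea of studying a limit through its deformations and its anticanonical K3 surfaces is taken from \cite{LZ, KLPZ}. Two further points are specific to our situation. First, a twisted cubic on a singular quintic del Pezzo threefold need not be cut out by $\pr(L\wedge V)$. We therefore construct a family of Pfaffian threefolds over $\sP$, which contains all the limits. Second, the square of the CM line bundle of this family has an invariant section which is a product of three classical resultants. This section keeps the K-polystable replacement of a smooth member smooth, so no GIT analysis on $\sP$ is required.

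In \S\ref{K_section}, we collect what we need from K-stability. The Pfaffian family and the invariant section are constructed in \S\ref{pfaff_section}. In \S\ref{deg_section}, we show that all K-semistable degenerations belong to this family. Theorem \ref{mainthm} and Corollary \ref{maincor} are proved in \S\ref{main_section}, and Theorem \ref{moduli_thm} in \S\ref{moduli_section}.

Our terminology for singularities follows \cite{KM}. The space $\pr(W)$ parametrizes lines in $W$. We write $(T,0)$ for a smooth pointed curve with local parameter $t$, and we replace it by \'etale neighborhoods of $0$ without notice. A \emph{smooth member} is a smooth Fano threefold of No.~2.20. A \emph{degeneration} is a $\Q$-Fano threefold which is the fiber over $0$ of a $\Q$-Gorenstein family over $T$ whose other fibers are smooth members.

On a smooth member, let $H$ be the pullback of the hyperplane class of $V_5$, let $E$ be the exceptional divisor, and set $F:=H-E$. By \cite{MoMu}, the classes $H$ and $F$ generate both the Picard group and the nef cone, and
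\begin{equation}\label{numbers}
-K=H+F,\qquad (H^3,\ H^2F,\ HF^2,\ F^3)=(5,5,2,0).
\end{equation}

\section{K-stability and CM line bundles}\label{K_section}

\begin{definition}
A \emph{Gorenstein Fano family} is a flat projective morphism $p\colon\sX\to B$ whose fibers are integral Gorenstein threefolds with ample anticanonical bundle. The fibers need not be normal. By \cite{KnMu}, there are line bundles $\lambda_0,\dots,\lambda_4$ on $B$ and functorial isomorphisms
\[
\det p_*\sO(-mK_{\sX/B})\simeq\bigotimes_{i=0}^4\lambda_i^{\otimes\binom{m}{i}}\qquad(m\gg0).
\]
The \emph{CM line bundle} is $\lambda:=\lambda_4^{-1}$. We have $c_1(\lambda)=-p_*\bigl((-K_{\sX/B})^4\bigr)$.
\end{definition}

We use the following results. The book \cite{xu} gives a full account of the theory.

\begin{thm}\label{facts_thm}
\begin{enumerate}
\item\label{facts1} $($\cite{FO, BJ}$)$ For a $\Q$-Fano variety $X$, let $\delta_m$ be the infimum of the log canonical thresholds of the divisors $\frac{1}{mN}\sum_{i=1}^N\operatorname{div}(s_i)$, where $s_1,\dots,s_N$ runs through the bases of $H^0(X,-mK_X)$. Then $X$ is K-semistable if and only if $\lim\delta_m\geq1$.
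\item\label{facts2} $($\cite{BLX}$)$ K-semistability is open in $\Q$-Gorenstein families.
\item\label{facts3} $($\cite{LXZ, xu}$)$ The stack of K-semistable $\Q$-Fano varieties of fixed dimension and degree has a projective good moduli space, and a power of the CM line bundle descends to an ample line bundle on it. After a finite base change, any family of K-semistable $\Q$-Fano varieties over $T\setminus\{0\}$ extends over $T$ with a K-polystable fiber over $0$.
\item\label{facts4} $($\cite{PT, xu}$)$ The Donaldson--Futaki invariant of a special test configuration vanishes if and only if $\mathbb{G}_m$ acts trivially on the CM line over the origin. In this case, if the general fiber is K-polystable, then it is isomorphic to the central fiber. A K-polystable variety is K-stable if and only if its automorphism group is finite.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{liu}}]\label{liu_thm}
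Let $X$ be a $\Q$-Gorenstein smoothable K-semistable $\Q$-Fano threefold with $(-K_X)^3\geq26$. Then each singular point of $X$ is analytically isomorphic either to $(x_1x_2+x_3^2+x_4^{k+1}=0)$ with $k\geq1$, or to $(x_1x_2+x_3^2=0)$, in $\C^4$.
\end{thm}

In particular, the families obtained from smooth members by Theorem \ref{facts_thm} \eqref{facts3} are Gorenstein Fano families.

The next lemma is a form of CM minimization, which was proposed by Odaka (see \cite{BX, hattori}). We include a proof, since one of the two central fibers may be non-normal. For a family $\sX\to T$, let $\lambda(\sX)$ be the stalk of $\lambda$ at $0$.

\begin{lemma}\label{CM_lem}
Let $\sX$ and $\sX'$ be Gorenstein Fano families over $T$ which are smooth and identified over $T\setminus\{0\}$. Assume that $\sX'_0$ is a K-semistable $\Q$-Fano threefold. Then $\lambda(\sX')\subset\lambda(\sX)$ inside the common generic fiber of $\lambda$.
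\end{lemma}

\begin{proof}
Write $\lambda(\sX')=t^{-\kappa}\lambda(\sX)$. We must show that $\kappa\leq0$. For $m\gg0$, let $\Lambda_m$ and $\Lambda'_m$ be the stalks at $0$ of the direct images of $\sO(-mK_{\sX/T})$ and $\sO(-mK_{\sX'/T})$. There are a basis $s_1,\dots,s_N$ of $\Lambda'_m$ and integers $j_i$ such that the elements $t^{-j_i}s_i$ form a basis of $\Lambda_m$. By the definition of $\lambda$, we have $\sum j_i=\kappa m^4/24+O(m^3)$. Hence
\[
S_m:=\frac{1}{mN}\sum_i j_i\longrightarrow\frac{\kappa}{4(-K_{\sX'_0})^3}.
\]
Set $D_m:=\frac{1}{mN}\sum\operatorname{div}(s_i)$ on $\sX'$ and $c_m:=\min\{1,\delta_m(\sX'_0)\}$. Then $c_m\to1$. By inversion of adjunction \cite{kawakita}, the pair $(\sX',\sX'_0+c_mD_m)$ is log canonical near $\sX'_0$.

The variety $\sX$ is Cohen--Macaulay and regular in codimension one, hence normal. Let $a(c)$ be the log discrepancy of the prime divisor $\sX_0\subset\sX$ with respect to $(\sX',\sX'_0+cD_m)$. It is an affine function of $c$, and $a(0)$ does not depend on $m$. The rational pluricanonical form $(dt/t)^{mN}\otimes(s_1\cdots s_N)^{-1}$ has divisor $-mN(\sX'_0+D_m)$ on $\sX'$, and has order $-mN-\sum j_i$ along $\sX_0$. Thus $a(1)=-S_m$, and
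\[
0\leq a(c_m)=(1-c_m)a(0)-c_mS_m.
\]
Letting $m\to\infty$ gives $\kappa\leq0$.
\end{proof}

\section{Basic properties of Pfaffian threefolds}\label{pfaff_section}

\subsection{The family}

Fix a volume form on $V$. The Grassmannian $\Gr(2,V)\subset\pr(\wedge^2V)$ is defined by the quadrics $q_v(\omega):=v\wedge\omega\wedge\omega$ with $v\in V$. The following lemma holds over any field of characteristic zero.

\begin{lemma}\label{L_lem}
Let $W'\subset\wedge^2V$ be a subspace such that $\Gr(2,V)\cap\pr(W')$ has codimension at least $2$ in $\pr(W')$. Let $L\subset V$ be a $2$-dimensional subspace with $q_v|_{W'}=0$ for all $v\in L$. Then $W'\subset L\wedge V$.
\end{lemma}

\begin{proof}
For $\omega\in W'$, the element $\xi:=\omega\wedge\omega\in\wedge^4V=V^*$ lies in $(V/L)^*$. Let $\bar\omega$ be the image of $\omega$ in $\wedge^2(V/L)\simeq(V/L)^*$. The contraction of $\omega$ with $\xi$ is always zero. Modulo $L$, this says that the cross product of $\bar\omega$ and $\xi$ vanishes. The three coordinates of $\xi$ are quadrics on $W'$ without a common factor. Hence $\bar\omega$ is a polynomial multiple of $\xi$. Since $\bar\omega$ is linear in $\omega$, it is zero.
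\end{proof}

For $u=(L,W',W)\in\sP$, we define the schemes
\[
Y_u:=\Gr(2,V)\cap\pr(W),\qquad C_u:=\Gr(2,V)\cap\pr(W'),
\]
and we consider the natural linear maps
\[
M\colon W'\to L\otimes(V/L),\qquad \eta\colon W/W'\to\wedge^2(V/L).
\]
We view $M$ as a $2\times3$ matrix of linear forms on $\pr(W')$. Its maximal minors define $C_u$. Thus, if $\dim C_u\leq 1$, then $C_u$ has Hilbert polynomial $3m+1$.

Let $q\colon\sB\to\sP$ be the blowup of the projective bundle $\pr(W)$ along $\pr(W')$. Let $E$ be the exceptional divisor, let $H$ be the pullback of $\sO_{\pr(W)}(1)$, and set $F:=H-E$. The class $F$ is the pullback of $\sO_{\pr(W/W')}(1)$. Consider the vector bundle
\[
\tilde V:=L+V\otimes\sO_\sB(-E)\subset V\otimes\sO_\sB,
\]
which is an extension of $(V/L)(-E)$ by $L$. Let $\omega$ be the tautological section of $\wedge^2V\otimes\sO(H)$, and let $e$ be the equation of $E$. The image of $\omega$ in $\wedge^2(V/L)$ vanishes along $E$. Hence $e\omega$ is a section of $\wedge^2\tilde V\otimes\sO(H+E)$.

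\begin{definition}
Let $\sZ\subset\sB$ be the subscheme defined by the five $4\times4$ Pfaffians of this section, and let $Z_u$ be its fiber over $u\in\sP$. Let $\sU\subset\sP$ be the set of $u$ such that $Z_u$ is an integral threefold.
\end{definition}

Explicitly, the equations of $Z_u$ are $q_v/e$ for $v\in L$, and $q_v$ for $v$ in a complement of $L$. Thus $Z_u\setminus E=Y_u\setminus C_u$ and
\begin{equation}\label{exceptional}
Z_u\cap E=\bigl\{(c,z)\in C_u\times\pr(W/W')\ \big|\ M(c)\wedge\eta(z)=0\bigr\}.
\end{equation}
Every component of $Z_u$ has dimension at least $3$. Over the open set $\sP^\flat\subset\sP$ where $\dim Z_u=3$, the Buchsbaum--Eisenbud complex \cite{BE} is a resolution of $\sO_\sZ$ and of each $\sO_{Z_u}$. Hence $\sZ$ is flat over $\sP^\flat$ with Gorenstein fibers, and $\sU$ is open. The resolution also gives
\[
K_{\sZ/\sP^\flat}=K_{\sB/\sP}+2c_1(\tilde V)+5(H+E).
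\]
Since $K_{\sB/\sP}=-7H+2E+w$ and $c_1(\tilde V)=-3E$, we obtain
\begin{equation}\label{canonical}
-K_{\sZ/\sP^\flat}=H+F-w.
\end{equation}
Therefore $p\colon\sZ|_\sU\to\sU$ is a $\PGL(V)$-equivariant Gorenstein Fano family. Moreover, we have the following criterion.
\begin{equation}\label{criterion}
\text{If $Y_u$ is an integral threefold and $\dim(Z_u\cap E)\leq2$, then $u\in\sU$.}
\end{equation}
In this case $Z_u$ is the strict transform of $Y_u$, that is, the blowup of $Y_u$ along $C_u$.

\subsection{Three resultants}

We define three $\SL(V)$-invariant sections of line bundles on $\sP$ (see \cite{GKZ}).
\begin{itemize}
\item Let $\Ch\in H^0(\sP,5w)$ be the Chow form of the quintic $\Gr(2,V^*)$, evaluated on the net $W^\perp\subset\wedge^2V^*$. It vanishes if and only if $W^\perp$ contains a form of rank $2$.
\item Let $\Det:=\det\eta\in H^0(\sP,w-w'+2l)$.
\item Let $\Res$ be the resultant of the four bilinear forms on $\pr(L^*)\times\pr((V/L)^*)$ given by $M$. It has degree $12$ in $M$, so it takes values in $(\det W'^*)^3\otimes(\det L)^6\otimes\det(V/L)^4$. Thus $\Res\in H^0(\sP,3w'-2l)$.
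\end{itemize}
If $\Det=0$, then $W^\perp$ contains a nonzero element of $\wedge^2(V/L)^*$, and so $\Ch=0$. We set
\begin{equation}\label{sigma}
\sigma:=\Ch^{13}\cdot\Det^{17}\cdot\Res^{23}\in H^0\bigl(\sP,\,2(41w+26w'-6l)\bigr)
\end{equation}
and $\sP^\circ:=(\sigma\neq0)$. Let $\sM^\circ$ be the moduli stack of smooth members. Let $\Omega\subset\Gr(2,V)$ be the set of pencils which contain no nonzero square.

\begin{lemma}\label{smooth_lem}
\begin{enumerate}
\item\label{smooth1} We have $u\in\sP^\circ$ if and only if $Y_u$ is a smooth threefold and $C_u$ is a smooth twisted cubic. In this case $Z_u$ is a smooth member.
\item\label{smooth2} The curve $C_L$ is smooth if and only if $L\in\Omega$. The set $\Omega$ is the complement of an $\SL(2)$-invariant hypersurface.
\item\label{smooth3} We have $\sM^\circ\simeq[\sP^\circ/\PGL(V)]\simeq[\Omega/\PGL(2)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
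(1) A hyperplane section of $\Gr(2,V)$ is singular if and only if its form has rank $2$, and then it is singular along a plane. Thus $Y_u$ is a smooth threefold if and only if $\Ch\neq0$. Next, $\Res\neq0$ means that no row and column operations produce a zero entry of $M$. If this holds, then $C_u$ is a smooth twisted cubic \cite[Chapter 6]{eisenbud}. If it fails, then some nontrivial linear combination of the three minors is zero or reducible, so the minors do not define a smooth twisted cubic. The last assertion follows from \eqref{exceptional} and \eqref{criterion}.

(2) Take $W=\Sym^6\C^2$. For every $L$, the space $W':=W\cap(L\wedge V)$ has dimension $4$, and $C_u=C_L$. We have $\Res=0$ if and only if some nonzero $a\in W^\perp$ restricts on $L\wedge V$ to a decomposable element of $L^*\otimes(V/L)^*$. This means that $\ker a\subset L$. The kernel of $a$ is spanned by $a\wedge a\in V$. The map $a\mapsto a\wedge a$ is a nonzero equivariant quadratic map from $W^\perp\simeq\Sym^2\C^2$ to $\Sym^4\C^2$, so it is a multiple of the squaring map. Hence $\Omega=(\Res\neq0)$.

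(3) Let $C\subset V_5$ be a smooth twisted cubic with span $\pr(W')$. Since $\Pic V_5$ is generated by the hyperplane class, $V_5\cap\pr(W')$ contains no surface. The quadrics $q_v|_{W'}$ vanish on $C$, so they span a space of dimension at most $3$. Lemma \ref{L_lem} gives $L$ with $C\subset C_L$. Comparing Hilbert polynomials, we get $C=C_L$, and $L$ is the kernel of $v\mapsto q_v|_{W'}$.

An isomorphism between smooth members preserves $H$, and so comes from an automorphism of $V_5$. Thus $[\Omega/\PGL(2)]\to\sM^\circ$ is bijective on points and on stabilizers. Both stacks are smooth, so this is an isomorphism by Zariski's main theorem. Finally, the spaces $W$ with $\Ch\neq0$ form a single $\PGL(V)$-orbit with stabilizer $\PGL(2)$ (see \cite{MU, sanna}).
\end{proof}

\begin{lemma}\label{codim_lem}
The complement of $\sU$ in $\sP$ has codimension at least $2$.
\end{lemma}

\begin{proof}
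We apply \eqref{exceptional} and \eqref{criterion}. Note that $M$ vanishes at most at the point $[\wedge^2L]$. Hence $\dim(Z_u\cap E)\leq2$ whenever $\dim C_u=1$ and $\Det\neq0$. In particular, $\sU$ contains $(\Ch\neq0)$. Note also that $Y_u$ is an integral threefold if $W^\perp$ contains a pencil without forms of rank $2$. Indeed, $Y_u$ is then a hyperplane section of a smooth fourfold whose Picard group is generated by the hyperplane class.

The set $(\Det\neq0)$ is an open subset of $\Gr(2,V)\times\Gr(7,\wedge^2V)$. Hence $(\Ch=0)$ has two irreducible components, one of which is $(\Det=0)$. We find a point of $\sU$ on each.

At a general point of the other component, $\pr(W^\perp)$ contains finitely many forms of rank $2$, so $Y_u$ is integral. Moreover, $C_u$ is a curve by Kleiman's transversality theorem.

For $(\Det=0)$, fix a general pair $(L,W')$ and move $W$ along a general line in $\Gr(3,\wedge^2V/W')$. The nets $W^\perp$ share a pencil, and it has no form of rank $2$, because $\Ch\neq0$ at a general point of the line. The line meets $(\Det=0)$ at a point $u$ where $\eta$ has rank $2$. For $c\in C_u$, the tensor $M(c)$ has rank one. The line in $V/L$ which it determines is not constant in $c$, since $\Res\neq0$. Hence $M(c)\wedge\eta$ vanishes identically for only finitely many $c$, and $u\in\sU$.
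\end{proof}

\subsection{The CM line bundle}

\begin{proposition}\label{CM_prop}
The CM line bundle of $p\colon\sZ|_\sU\to\sU$ is
\[
\lambda=41w+26w'-6l.
\]
In particular, $\sigma$ is a $\PGL(V)$-invariant section of $\lambda^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{codim_lem}, the group $\Pic\sU=\Pic\sP$ is torsion free. So we may compute with rational coefficients. We may also discard classes of codimension at least $2$ pulled back from $\sU$.

By \cite{HT}, we have $[\sZ]=c_1c_2-c_3=(p_1^3-p_3)/3$. Here $c_i$ are the Chern classes of the formal twist $\tilde V\otimes\sO((H+E)/2)$, and $p_i$ are the power sums of its Chern roots. From the description of $\tilde V$ as an extension, we get
\[
p_1=2H+\frac F2,\qquad p_3=2\Bigl(H-\frac F2-\frac l2\Bigr)^3+3\Bigl(\frac F2+\frac l3\Bigr)^3.
\]
Hence
\[
[\sZ]=2H^3+3H^2F+l(H^2-HF).
\]
Over $\pr(W/W')$, the variety $\sB$ is the projectivization of an extension of $\sO(-F)$ by $W'$. Therefore $q_*(H^{6-i}F^i)$ is $1$ for $i\leq2$ and $0$ for $i\geq3$, and
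\[
q_*(H^{7-i}F^i)=\begin{cases}w & \text{if }i\leq2,\\ w-w' & \text{if }i=3,\\ 0 & \text{if }i\geq4.\end{cases}
\]
It follows that the classes $p_*(H^{4-i}F^i)$ for $i=0,\dots,4$ are
\[
5w,\qquad 5w,\qquad 5w-3w'+l,\qquad 2w-2w',\qquad 0.
\]
Thus $p_*((H+F)^4)=63w-26w'+6l$. By \eqref{canonical},
\[
\lambda=4\cdot26\,w-(63w-26w'+6l)=41w+26w'-6l.
\]
Since $\SL(V)$ has no nontrivial character, its linearization on $\lambda$ is unique. The last assertion follows from \eqref{sigma}.
\end{proof}

By Lemma \ref{smooth_lem} \eqref{smooth3}, we can regard $\sigma$ as a nowhere vanishing section of $\lambda^2$ on $\sM^\circ$.

\section{On K-semistable degenerations}\label{deg_section}

Throughout this section, $X$ is a K-semistable degeneration. We use K-semistability only through Theorem \ref{liu_thm}.

\begin{proposition}\label{cartier_prop}
The deformations of $X$ are unobstructed. There are Cartier divisors $H$ and $F$ on $X$ which satisfy \eqref{numbers} and
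\[
h^0(X,H)\geq7,\qquad h^0(X,F)\geq3,\qquad h^0(X,H-F)\geq1.
\]
\end{proposition}

\begin{proof}
The singular locus of $X$ is a disjoint union of a finite set $\Sigma$ and smooth curves. Set $U:=X\setminus\Sigma$ and $\sT^1:=\mathcal{E}xt^1(\Omega_X,\sO_X)$.

\textbf{Step 1.}
Let $\Gamma$ be one of the singular curves, and let $g$ be its genus. Near $\Gamma$, the sheaf $\sT^1$ is a line bundle on $\Gamma$. We claim that
\[
H^0(\Gamma,\sT^1)\neq0,\qquad H^1(\Gamma,\sT^1)=0.
\]
Take a smoothing of $X$, and suppose that it is \'etale locally trivial along $\Gamma$ modulo $t^k$. An automorphism of a trivial deformation modulo $t^k$ is the exponential of a vector field, so it lifts modulo $t^{k+1}$. Thus the local classes of the smoothing modulo $t^{k+1}$ are independent of the trivializations, and they glue to an element of $H^0(\Gamma,\sT^1)$. If this group were zero, then the smoothing would be locally trivial along $\Gamma$ to all orders. Its relative singular scheme would then dominate $T$, which is absurd.

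Let $\mathcal N$ be the rank $3$ normal sheaf of $\Gamma$ in $X$. The quadratic parts of local equations of $X$ give a nondegenerate form $\Sym^2\mathcal N\to\sT^1$. Hence $3\deg\sT^1=2\deg\mathcal N$. By adjunction, we have $\omega_X|_\Gamma\simeq\omega_\Gamma\otimes(\det\mathcal N)^{-1}\otimes\sT^1$. Consequently,
\[
\deg\sT^1=2\bigl(2g-2+(-K_X\cdot\Gamma)\bigr).
\]
This exceeds $2g-2$ if $g\geq1$. If $g=0$, then $\deg\sT^1\geq0$ by the previous paragraph. The claim follows.

\textbf{Step 2.}
We show that the restriction map $H^2(X,T_X)\to H^2(U,T_X)$ is zero. Let $\underline\Omega^2_X$ be the second graded piece of the Du Bois complex, and set $\sG:=\mathcal H^0(\underline\Omega^2_X)$. Since $U$ has quotient singularities, both natural maps $\sG\to\underline\Omega^2_X$ and $\sG\to(\Omega^2_X)^{**}=T_X\otimes\omega_X$ are quasi-isomorphisms on $U$ \cite[\S 5]{DB}. Since $\Sigma$ is finite, we have $H^2(X,\sG\otimes\omega_X^{-1})\simeq H^2(X,T_X)$. Hence the restriction map factors through $\mathbb H^2(X,\underline\Omega^2_X\otimes\omega_X^{-1})$. This group is zero, because $\mathbb H^j(X,\underline\Omega^i_X\otimes\mathcal A)=0$ for $\mathcal A$ ample and $i+j>\dim X$ \cite[Th\'eor\`eme V.5.1]{GNPP}.

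\textbf{Step 3.}
The sheaf $\sO_X$ has depth $3$ at the points of $\Sigma$. Hence the map
\[
\Ext^i(\Omega_X,\sO_X)\to\Ext^i(\Omega_U,\sO_U)
\]
is bijective for $i=1$ and injective for $i=2$. Since $X$ is a local complete intersection, we have the exact sequence
\begin{multline*}
\Ext^1(\Omega_X,\sO_X)\to H^0(X,\sT^1)\to H^2(X,T_X)\\
\to\Ext^2(\Omega_X,\sO_X)\to H^1(X,\sT^1),
\end{multline*}
and a compatible sequence on $U$. Steps 1 and 2 now give $\Ext^2(\Omega_X,\sO_X)=0$. They also show that $\Ext^1(\Omega_X,\sO_X)\to H^0(U,\sT^1)$ is surjective.

\textbf{Step 4.}
By Step 3, the base of a versal deformation of $X$ is smooth. Its general fiber is therefore a smooth member. Restrict this deformation to a general curve through the origin, and call the resulting family $\sX\to T$. By Steps 1 and 3, its class in $H^0(\Gamma,\sT^1)$ is nonzero for each $\Gamma$. So $\sX$ is smooth at a general point of each $\Gamma$. Thus $\sX$ is a fourfold with isolated hypersurface singularities, and it is locally factorial by \cite[Expos\'e XI, Corollaire 3.14]{SGA2}.

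The classes $H$ and $F$ on the geometric generic fiber are Galois invariant, since they generate the nef cone and $H^3\neq F^3$. By Tsen's theorem, they are defined over $\C(T)$. They extend to Cartier divisors on $\sX$. Their restrictions to $X$ have the required properties by semicontinuity.
\end{proof}

We fix such $H$ and $F$, and a divisor $E\in|H-F|$ with equation $e$.

\begin{proposition}\label{free_prop}
The linear systems $|H|$ and $|F|$ are base point free, of dimensions $6$ and $2$. The first one defines a birational morphism $\pi\colon X\to Y\subset\pr^6$ onto a projectively normal threefold. The ideal of $Y$ is generated by the $4\times4$ Pfaffians of a skew $5\times5$ matrix of linear forms, and $Y$ is not a cone.
\end{proposition}

\begin{proof}
By \cite[Theorem 0.5]{reid}, a general $S\in|-K_X|$ is a K3 surface with Du Val singularities. Let $\tilde S$ be its minimal resolution. We keep the letters $H$, $F$, $E$ for the pullbacks to $\tilde S$, and we set $D:=H+F=2F+E$. The class $D$ is nef, and
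\begin{gather*}
H^2=10,\quad HF=7,\quad F^2=2,\quad E^2=-2,\quad FE=5,\\
D^2=26,\quad DH=17,\quad DF=9,\quad DE=8.
\end{gather*}
By Riemann--Roch, $h^0(\tilde S,H)\geq7$, $h^0(\tilde S,F)\geq3$, and $E$ is effective. An effective divisor of $D$-degree zero is contracted in $S$, so it is orthogonal to $H$ and $F$.

We recall from \cite{SD} that the moving part $P$ of a complete linear system on $\tilde S$ is base point free. Either $P^2>0$ and $h^0(P)=P^2/2+2$, or $P=kP_0$ for an elliptic pencil $P_0$ and $h^0(P)=k+1$.

\textbf{Step 1.}
We show that $|H|$ is base point free on $\tilde S$. Write $H=P+N$, where $P$ is the moving part.

Suppose that $P=kP_0$. Then $k\geq6$, so $DP_0\leq2$. We have $FP_0\geq1$ by the Hodge index theorem, and $EP_0\geq0$. Hence $FP_0=1$, $EP_0=0$ and $DP_0=2$. The class $G:=E-4P_0$ satisfies $G^2=-2$ and $DG=0$. One of $\pm G$ is effective, so $FG=0$. However, $FG=5-4=1$.

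Thus $P^2\geq10$. The Hodge index theorem gives $260\leq26P^2\leq(DP)^2\leq289$. Hence $P^2=10$ and $DN=0$. Then $HN=0$ and $N^2=P^2-H^2=0$, which forces $N=0$.

\textbf{Step 2.}
The restriction $H^0(X,H)\to H^0(\tilde S,H)$ is injective, because $-F$ is not effective. By Step 1, it is an isomorphism of $7$-dimensional spaces. Hence the base locus of $|H|$ on $X$ misses the ample divisor $S$ and is finite. So $H$ is nef and big. The base point free theorem gives a birational morphism $\pi\colon X\to Y$ onto a normal variety, and an ample Cartier divisor $H_Y$ with $H=\pi^*H_Y$.

Since $H^2E=0$ on $X$, the divisor $E$ is $\pi$-exceptional. Hence $-K_Y=2H_Y$ and $K_X=\pi^*K_Y+E$. Thus $Y$ is a del Pezzo threefold of degree $5$ with Gorenstein canonical singularities. By \cite[\S\S 3 and 6]{tfujita}, the divisor $H_Y$ embeds $Y$ in $\pr^6$ as an arithmetically Gorenstein variety whose ideal is generated by five quadrics. These are the Pfaffians of a skew matrix of linear forms by \cite[Theorem 2.1]{BE}.

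Suppose that $Y$ is a cone with vertex $y$. Its base is an anticanonically embedded surface, so the exceptional divisor of the blowup of $y$ has discrepancy zero over $Y$. Since $X$ is canonical, the center of this divisor on $X$ is not contained in $E$. Since $-E$ is $\pi$-ample, each fiber of $\pi$ is either contained in $E$ or is a single point outside $E$ \cite[Lemma 3.39]{KM}. Hence $\pi$ is an isomorphism near $y$. But $Y$ has embedding dimension $6$ at $y$, contrary to Theorem \ref{liu_thm}.

\textbf{Step 3.}
Let $B\in|H|$ be a general curve on $\tilde S$. It is smooth of genus $6$, and $H|_B=K_B$. The surface $S$ maps birationally onto $\pi(S)\in|2H_Y|$, which is an intersection of quadrics. Thus the canonical map of $B$ is birational, and its image is an intersection of quadrics. By the Enriques--Babbage theorem, $B$ is not hyperelliptic, not trigonal, and not a plane quintic. Therefore $B$ has no $g^1_d$ with $d\leq3$ and no $g^2_d$ with $d\leq5$.

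\textbf{Step 4.}
Now write $F=P+N$ on $\tilde S$, where $P$ is the moving part. Since $DP<DH$, the sections of $P$ restrict injectively to $B$. If $P=kP_0$, then $k\geq2$ and $HP_0\leq3$, contrary to Step 3. So $P^2>0$. From $26P^2\leq(DP)^2\leq81$ we get $P^2=2$.

Suppose that $N\neq0$. Since $h^0(N)=1$, we have $N^2\leq-2$. The equality $F^2=P^2$ gives $FN=N^2/2\leq-1$. Hence $DN\geq1$, and $HN=DN-FN\geq2$. Then $HP\leq5$ and $h^0(P)=3$, again contrary to Step 3.

Thus $|F|$ is a base point free net on $\tilde S$. As in Step 2, we get $h^0(X,F)=3$, and the base locus of $|F|$ on $X$ is finite. It is the intersection of three members of $|F|$. Since $F^3=0$, it is empty.
\end{proof}

\begin{proposition}\label{lift_prop}
Let $\sX\to T$ be any Gorenstein Fano family with $\sX_0=X$ whose other fibers are smooth members. Then there is a morphism $f\colon T\to\sU$ such that $\sX\simeq f^*\sZ$ and $f(T\setminus\{0\})\subset\sP^\circ$. Moreover, $X$ is the blowup of $Y_{f(0)}$ along $C_{f(0)}$.
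\end{proposition}

\begin{proof}
\textbf{Step 1.}
Since $H^1(\sO_X)=H^2(\sO_X)=0$, the line bundles $H$ and $F$ extend to $\sX$, and their sum is $-K_{\sX/T}$. By Kawamata--Viehweg vanishing, all sections of $mH$ $(m\geq0)$, of $F$, and of $E=K_X+2H$ extend as well. Hence the section ring of $H$ on $\sX$ is a flat deformation of the homogeneous coordinate ring of $Y$. By \cite[Theorem 2.1]{BE}, applied over $\sO_{T,0}$, it is defined by the Pfaffians of a skew $5\times5$ matrix of linear forms.

Let $W$ be the dual of the direct image of $\sO(H)$ on $T$. The matrix is a homomorphism $W\to\wedge^2V\otimes\sO_T$. It is injective on the fiber at $0$, since $Y$ is not a cone. So we may regard $W$ as a subbundle. Let $W'\subset W$ be the rank $4$ subbundle annihilated by $e\cdot H^0(F)$. Since $|F|$ is base point free, the support of $\Gr(2,V)\cap\pr(W')$ is the image of $E$. It has dimension at most $1$ on each fiber.

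\textbf{Step 2.}
On each fiber, the quotient of $\Sym^2W'^*$ by the quadrics $q_v|_{W'}$ equals
\[
H^0(2H)\big/\bigl(e\cdot H^0(F)\cdot H^0(H)\bigr).
\]
We have $h^0(2H)=23$ and $h^0(H+F)=16$, so this space has dimension at least $7$. Hence the map $V\otimes\sO_T\to\Sym^2W'^*$ has rank at most $3$. Choose a rank $2$ subbundle $L\subset V\otimes\sO_T$ in its kernel. Lemma \ref{L_lem} over $\C(T)$ gives $W'\subset L\wedge V$. We obtain a morphism $f=(L,W',W)\colon T\to\sP$. Set $u:=f(0)$.

\textbf{Step 3.}
The systems $|H|$ and $|F|$ define a finite morphism
\[
\nu\colon\sX\to f^*\sB\subset\pr(W)\times_T\pr(W/W').
\]
It factors through $f^*\sZ$, because it does so outside $E$ and $\sX$ is integral. By \eqref{exceptional}, we have $\dim Z_u=3$. Thus $u\in\sP^\flat$, and $Z_u$ has the same Hilbert polynomial with respect to $H+F$ as a smooth member. The same is true of $X$.

The map $X\to\nu(X)$ is birational, so $\nu(X)$ and $Z_u$ both have degree $26$. Since $Z_u$ is Cohen--Macaulay of pure dimension $3$, it is integral. Comparing Hilbert polynomials, we see that the inclusion $\sO_{Z_u}\subset\nu_*\sO_X$ is an equality. Hence $X\simeq Z_u$, and $Z_u$ is the strict transform of $Y_u$. By flatness, $\sX\simeq f^*\sZ$.

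On the other fibers, $H$ and $F$ are nef and satisfy \eqref{numbers}, so they are the classes of \S\ref{intro_section}. Thus, for $s\neq0$, we have $Y_{f(s)}\simeq V_5$, and $C_{f(s)}$ contains a smooth twisted cubic. It equals that cubic, since its Hilbert polynomial is $3m+1$. Lemma \ref{smooth_lem} gives $f(s)\in\sP^\circ$.
\end{proof}

\section{Proofs of Theorem \ref{mainthm} and Corollary \ref{maincor}}\label{main_section}

By Lemma \ref{smooth_lem} \eqref{smooth2}, the set $\Omega$ is affine and consists of semistable points. A point of $\Omega$ is polystable if and only if its orbit is closed in $\Omega$.

\begin{proof}[Proof of Theorem \ref{mainthm}]
\textbf{Step 1.}
Fix $L\in\Omega$. A general smooth member is K-semistable by \cite[\S 5.8]{ACC} and Theorem \ref{facts_thm} \eqref{facts2}. So there is a family $\sX\to T$ of smooth members such that $\sX_0=X_L$ and all other fibers are K-semistable. After a finite base change, Theorem \ref{facts_thm} \eqref{facts3} gives a family $\sX'\to T$ which agrees with $\sX$ over $T\setminus\{0\}$ and has K-polystable central fiber. By Proposition \ref{lift_prop}, it is induced by a morphism $f\colon T\to\sU$.

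Over $T\setminus\{0\}$, the section $\sigma$ on $\sM^\circ$ gives a section of $\lambda^2$. It generates $\lambda(\sX)^2$, because $\sX_0$ is a smooth member. It belongs to $\lambda(\sX')^2$, because it equals $f^*\sigma$. On the other hand, $\lambda(\sX')\subset\lambda(\sX)$ by Lemma \ref{CM_lem}. Hence $f^*\sigma$ generates $\lambda(\sX')^2$, that is, $f(0)\in\sP^\circ$.

Therefore $\sX'_0\simeq X_{L'}$ for some $L'\in\Omega$. The two families define morphisms from $T$ to $\Omega/\!/\SL(2)$ which agree away from $0$. Thus $L$ and $L'$ have the same image in this quotient.

\textbf{Step 2.}
Let $L_1\in\Omega$ be any point such that $X_{L_1}$ is K-polystable. We claim that its orbit is closed. By the Hilbert--Mumford criterion, some one-parameter subgroup moves $L_1$ to a limit $L_2\in\Omega$ with closed orbit. This gives a test configuration of $X_{L_1}$ with central fiber $X_{L_2}$. The invariant section $\sigma$ does not vanish at $L_2$, so the weight on the CM line is zero. By Theorem \ref{facts_thm} \eqref{facts4}, we have $X_{L_1}\simeq X_{L_2}$. The claim follows from Lemma \ref{smooth_lem} \eqref{smooth3}.

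\textbf{Step 3.}
By Steps 1 and 2, the orbit of $L'$ is the unique closed orbit in the closure of the orbit of $L$ in $\Omega$. Hence $X_L$ is K-semistable by Theorem \ref{facts_thm} \eqref{facts2}. If $L$ is polystable, then $X_L\simeq X_{L'}$ is K-polystable. The converse is Step 2. Finally, the automorphism group of $X_L$ is the stabilizer of $L$ in $\PGL(2)$. This gives the assertion on K-stability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
For a linear form $x$, let $a>b$ be the two exponents with which $x$ divides nonzero elements of $L$. By the Hilbert--Mumford criterion, $L$ fails to be stable if and only if $a+b\geq4$ for some $x$. Let $L\in\Omega$ be such a pencil. If $a=4$, then $L$ contains the square $x^4$. If $(a,b)=(3,2)$, then $L$ is $x^2$ times a pencil of quadrics, so it again contains a square. Hence $(a,b)=(3,1)$, and $L=L_{\beta,\gamma}$ for a suitable choice of $y$. Conversely, $x$ divides every nonzero element of $L_{\beta,\gamma}$ with an odd exponent. So $L_{\beta,\gamma}$ lies in $\Omega$ and is not stable.

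Rescaling $x$, we see that $L_{0,0}$ lies in the closure of every non-stable orbit in $\Omega$. Hence its orbit is the only closed one among them. The pencil $L_{0,0}$ has two base points, both with $(a,b)=(3,1)$. If $\gamma\neq0$, then $L_{\beta,\gamma}$ has only one base point. If $\gamma=0$ and $\beta\neq0$, then its second base point has $(a,b)=(2,1)$. Thus $L_{\beta,\gamma}$ is polystable only for $\beta=\gamma=0$. We conclude by Theorem \ref{mainthm} and the equivalence recalled at the beginning of \S\ref{intro_section}.
\end{proof}

\section{Proof of Theorem \ref{moduli_thm}}\label{moduli_section}

\begin{proof}[Proof of Theorem \ref{moduli_thm}]
Part (1) is contained in Proposition \ref{lift_prop}.

We prove (2). By Theorem \ref{mainthm}, the stack $\sM^\circ$ is open in the stack of K-semistable Fano threefolds. Let $\sM$ be its closure. It is a smooth connected component by Proposition \ref{cartier_prop}. By Theorem \ref{facts_thm} \eqref{facts3}, its good moduli space is $\Proj\bigoplus_kH^0(\sM,\lambda^k)$.

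Take an element
\[
s\in H^0(\sM^\circ,\lambda^k)=H^0(\sP^\circ,\lambda^k)^{\SL(V)}.
\]
We show that $s$ extends to $\sM$ if and only if it extends to $\sU$. Since $\sM$ and $\sU$ are smooth, each condition can be tested on curves $T$ such that $T\setminus\{0\}$ maps to $\sM^\circ$, respectively $\sP^\circ$. Finite base changes are allowed in this test.

If $s$ extends to $\sU$, then it is regular along every such curve in $\sM$ by Proposition \ref{lift_prop}. Conversely, assume that $s$ extends to $\sM$. Let $\sX\to T$ be the family given by such a curve in $\sU$, and let $\sX'\to T$ be its K-polystable replacement. Then $s\in\lambda(\sX')^k\subset\lambda(\sX)^k$ by Lemma \ref{CM_lem}, as required.

Together with Lemma \ref{codim_lem} and Proposition \ref{CM_prop}, this yields
\[
H^0(\sM,\lambda^k)=H^0(\sU,\lambda^k)^{\SL(V)}=H^0\bigl(\sP,\,k(41w+26w'-6l)\bigr)^{\SL(V)}
\]
for all $k\geq0$, compatibly with multiplication.
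\end{proof}

\end{document}
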